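# Landau levels and effective mass of a quantized vortex in a correlated superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational theory of vortex cyclotron motion, in which Feynman wave functions with different centers are superposed, is analyzed with the exact ground state of interacting bosons in two dimensions. On a sphere the weighting functions are exactly Landau functions, and level $n$ has degeneracy $N+2n+1$, for every interaction and particle number $N$. If the static susceptibility of the fluid is bounded, the level spacings cannot all vanish as the system grows, however strong the coupling. The logarithmic size dependence found with a Hartree ground state therefore fails in such a fluid. At weak coupling the spacings are obtained in closed form, and the effective mass is $2m\ln(\xi/\sigma)$, where $\xi$ is the healing length and $\sigma$ the particle spacing. The hypotheses behind this formula are verified from the Hamiltonian for a charged gas of any radius above $\xi$, and for a short-ranged repulsion up to radius $\xi(\xi/\sigma)^{2/3}$.

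## I. Introduction

The Magnus force on a vortex in a superfluid film has the form of the Lorentz force on an electron. One therefore expects vortex Landau levels, whose spacing defines an effective mass. Deriving these levels from the many-body wave function is difficult because the vortex position is not a coordinate of the Hamiltonian.

Tang [1] approached the problem by superposing Feynman wave functions [2] with the projection method of nuclear theory [3]. He took a Hartree ground state in a disk of radius $R$ and solved the resulting integral equation numerically. He found the weighting functions of an electron, degenerate levels, and spacings that grow with the level index and fall as $1/\ln R$. He also argued that the resulting divergence of the mass persists in a strongly interacting fluid.

Other work does not decide this question. Niu, Ao and Thouless [4] had expanded the overlap of two Feynman states to second order in their separation. They noticed that phonon correlations remove its infrared divergence, and inferred a finite mass by comparison with a phenomenological model. Their observation is the physical starting point here, but they did not treat the projected spectrum. The mass defined by the response to a slow force is a different quantity, and it diverges logarithmically at low frequency [5–7]. For lattice bosons, a vortex mass has been extracted from exact diagonalization of small clusters [8].

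The present paper treats the projection with the exact ground state. Three results are derived, with $m$ the particle mass and $1/\pi\sigma^2$ the density.

1. The Landau form of the weighting functions and the degeneracy of the levels are exact.
2. At any coupling, a bound on one integral of the structure factor prevents the spectrum from collapsing as $R\to\infty$. A bounded static susceptibility is sufficient.
3. At weak coupling, under condition (22) below,

$$
\varepsilon_{n+1}-\varepsilon_n\simeq\frac{\hbar^2}{m\sigma^2L}\,\frac{e^{2\nu}-1}{2\nu},\qquad L=\ln\frac{\xi}{\sigma},\qquad \nu=\frac nL, \tag{1}
$$

with a relative error that vanishes as $\xi/\sigma\to\infty$, uniformly in $R$.

The trial states are those of Ref. [1], with no core function or backflow, except that the disk is replaced by a sphere.

Section II sets up the wave functions, and Sec. III diagonalizes the integral equation. Section IV estimates its kernel. The spectrum is analyzed in Sec. V, and Sec. VI applies the results to specific fluids.

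## II. Semi-classical wave functions on a sphere

Set $\hbar=m=\sigma=1$. Then $N=4R^2$ bosons on a sphere of radius $R\ge1$ have density $1/\pi$. The Hamiltonian is

$$
H=-\tfrac12\sum_j\Delta_j+U(x_1,\dots,x_N), \tag{2}
$$

with any rotation-invariant interaction $U$. Its ground state $\Psi$ is taken to be normalized, nonnegative and rotation invariant. It has energy $E_{\rm gs}$ and kinetic energy $T$ per particle.

Averages over $\Psi^2$ are written $\langle\cdot\rangle$. For a one-particle function $f$,

$$
\hat f=\sum_jf(x_j),\qquad \bar f=\langle\hat f\rangle=\frac1\pi\int f\,dA .
$$

Distances are chord lengths. The area element for a function of the distance $r$ from a point is then exactly $2\pi r\,dr$, with $r\le\sqrt N$. Constants $C$ and $c$ may change from line to line, but never depend on $R$.

One quantum of circulation is imposed by replacing $\nabla_j$ with the covariant derivative $D_j$ of a unit monopole [9]. This is the spherical counterpart of a slowly rotating container. Represent each point by a unit spinor $(x^+,x^-)$, and let $\phi_w(x)$ be the phase factor of $x^+w^--x^-w^+$. The Feynman state with a vortex at $w$ is $\Psi\prod_j\phi_w(x_j)$.

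The expression $x^+w^--x^-w^+$ is holomorphic in $x$ and has modulus $r/2R$, where $r=|x-w|$. The Cauchy–Riemann equations give $D\phi_w=i\mathbf a_w\phi_w$, where the velocity $\mathbf a_w$ is $\nabla\ln r$ turned through a right angle. Thus

$$
|\mathbf a_w|^2=r^{-2}-N^{-1},\qquad |\nabla^p\mathbf a_w|\le C_p\,r^{-1-p}, \tag{3}
$$

where the derivatives may act on $x$ or on $w$.

The same reasoning applies to the dependence on $w$. Take two centers $w',w$ at distance $d$, and put $t=d^2$. Fix the phase of the spinor $w$ by parallel transport from $w'$ along the shortest arc $\gamma$. Then

$$
\phi_{w'}^*(x)\,\phi_w(x)=e^{i\theta(x)},\qquad \theta(x)=\int_\gamma\mathbf e\cdot\nabla_y\ln|x-y|\,ds_y, \tag{4}
$$

with $\mathbf e$ the suitably oriented unit normal to $\gamma$. The total phase $\Theta=\hat\theta$ is the flux through $\gamma$ of the two-dimensional Coulomb field of the particles.

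## III. Projection method

The trial state is $F\Psi$, where

$$
F=\int dA_w\,G(w)\prod_j\phi_w(x_j).
$$

Because $\Psi$ is an exact real eigenfunction, the energy of this state above $E_{\rm gs}$ is $\langle\sum_j|D_jF|^2\rangle/2\langle|F|^2\rangle$. Varying $G$ gives the integral equation $(K-\varepsilon J)G=0$. Up to their common parallel-transport phase, the kernels are

$$
J(t)=\langle e^{i\Theta}\rangle,\qquad K(t)=\langle\hat h\,e^{i\Theta}\rangle,\qquad h=\tfrac12\,\mathbf a_{w'}\cdot\mathbf a_w. \tag{5}
$$

They are Hermitian and rotation invariant, and hence real functions of $t$.

The integrand of $F$ must not depend on the phase of the spinor $w$. This makes $G$ the wave function of a charge in the field of $N$ flux quanta, one for each boson. Such functions decompose into monopole harmonics of angular momentum $N/2+n$, with each $n=0,1,\dots$ occurring once [9]. By Schur's lemma, both kernels act as numbers on each multiplet.

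These numbers are integrals against the diagonal rotation matrix element

$$
Z_n(t)=(1-t/N)^{N/2}P_n^{(0,N)}(1-2t/N), \tag{6}
$$

where $P_n^{(0,N)}$ is a Jacobi polynomial. For any invariant kernel $Q$, its trace on multiplet $n$, with the area normalized to one, is

$$
Q_n=\Big(1+\frac{2n+1}N\Big)\int_0^NQ(t)Z_n(t)\,dt. \tag{7}
$$

Since $J$ is a Gram kernel with $J(0)=1$, we have $J_n\ge0$ and $\sum_nJ_n=1$. If $J_n=0$, the corresponding trial states vanish, $K_n=0$, and the level is absent.

**Result 1.** *For every interaction and every $N$, the monopole harmonics, which are the Landau functions of the sphere, solve the integral equation. Level $n$ has degeneracy $N+2n+1$ and energy*

$$
\varepsilon_n=K_n/J_n. \tag{8}
$$

This accounts for the correspondence and the degeneracy observed numerically in Ref. [1]. Each $E_{\rm gs}+\varepsilon_n$ is an upper bound on the lowest one-vortex energy with angular momentum $N/2+n$.

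## IV. The kernel for a correlated ground state

### A. Density fluctuations

Let $Y_{l\mu}$ be real orthonormal spherical harmonics, with $k_l^2=l(l+1)/R^2$. The structure factor is $S_l=\pi\langle\hat Y_{l\mu}^2\rangle$ for $l\ge1$. Define

$$
\Lambda(\ell)=\frac2N\sum_{l\ge1}\frac{(2l+1)S_l}{k_l^2(1+\ell^2k_l^2)^2}. \tag{9}
$$

In the plane this becomes $\int S(k)\,dk/[k(1+\ell^2k^2)^2]$. Its infrared behavior is that of the integral in Ref. [4]. The same condition at small $k$ decides whether a planar point process has a stationary Coulomb field of finite energy [10].

Two elementary facts will be used. For $\ell'\le\ell$, one has $\Lambda(\ell')\le(\ell/\ell')^4\Lambda(\ell)$. For a decreasing positive function $f$,

$$
R^{-2}\sum_{l\ge1}(2l+1)f(k_l^2)\le\tfrac32\int_0^\infty f(u)\,du, \tag{10}
$$

because $(2l+1)/R^2\le\frac32(k_l^2-k_{l-1}^2)$.

Let $\Pi_l$ project on the harmonics of degree $l$. Rotation invariance gives ${\rm Var}\,\hat f=\pi^{-1}\sum_{l\ge1}S_l\|\Pi_lf\|_2^2$. An integration by parts and the addition theorem give

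$$
k_l^2\|\Pi_lg\|_2^2\le\frac{2l+1}{\pi N}\|\nabla g\|_1^2 .
$$

Taking $g=(1-\ell^2\Delta)f$, we obtain

$$
{\rm Var}\,\hat f\le C\Lambda(\ell)\big(\|\nabla f\|_1+\ell^2\|\nabla\Delta f\|_1\big)^2. \tag{11}
$$

### B. The phase

Fix a smooth function $\alpha(s)$ that rises from $0$ for $s\le1/4$ to $\pi/2$ for $s\ge1/2$. For $\ell\le R$, put $u_\ell(r)=\sin\alpha(r/\ell)\ln(r/\ell)$. Define $\theta_\ell$ by Eq. (4) with the logarithm replaced by $u_\ell$.

For $r\ge\ell/2$ we have $\Delta u_\ell=-2/N$. Hence $\|(1-\ell^2\Delta)\Delta u_\ell\|_1\le C$, and the eigenvalues of the kernel $u_\ell$ are at most $C/[k_l^2(1+\ell^2k_l^2)]$ in modulus. The field $\nabla_y\sum_ju_\ell(|y-x_j|)$ therefore has mean square at most $C\Lambda(\ell)$. Integrating along $\gamma$, whose length is at most $\pi d/2$, gives

$$
\langle\hat\theta_\ell^{\,2}\rangle\le Ct\Lambda(\ell),\qquad |\theta_\ell|\le Cd/\ell. \tag{12}
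$$

The difference $\nabla(\ln r-u_1)$ has bounded $L^1$ norm, so $\int|\theta-\theta_1|\,dA\le Cd$. Consequently

$$
\langle|e^{i\Theta}-1|\rangle\le Cd\big(1+\sqrt{\Lambda(1)}\big). \tag{13}
$$

### C. The kinetic term

Green's identity with $\Delta\ln r=2\pi\delta_w-2/N$ gives

$$
\bar h=E_v-\tfrac12\ln t,\qquad E_v=\tfrac12(\ln N-1).
$$

The constant $E_v$ is the divergent formation energy of the vortex. Subtract it by setting $b=K-E_vJ$, so that $\varepsilon_n-E_v=b_n/J_n$.

For a length $\delta\le R$, write $\alpha_w=\alpha(|x-w|/\delta)$ and

$$
h^>=h\sin\alpha_w\sin\alpha_{w'},\qquad h^<=h-h^> .
$$

If $r$ is the distance to the nearer center, then $|h|\le1/[2r\max(r,d/2)]$. Hence

$$
\int|h^<|\,dA\le C\Big[1+\ln_+\frac\delta d\Big],\qquad\int|h|^{3/2}dA\le\frac Cd. \tag{14}
$$

Equation (3) gives $\|\nabla^ph^>\|_1\le C\delta^{-p}$ for $p=1,3$, uniformly in $d$. By Eq. (11), for any $\ell$,

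$$
{\rm Var}\,\hat h^>\le C\Lambda(\ell)\big(\delta^{-1}+\ell^2\delta^{-3}\big)^2. \tag{15}
$$

The kernel splits exactly as

$$
b=-\tfrac12J\ln t+\big\langle(\hat h^<-\bar h^<)e^{i\Theta}\big\rangle+\big\langle(\hat h^>-\bar h^>)e^{i\Theta}\big\rangle. \tag{16}
$$

### D. Local statistics at small kinetic energy

Let $B$ be the cap $|x-w'|<\ell$, with $\ell\le R$. It holds $N_B$ particles, with mean $\ell^2$. From $P=\Psi^2$ form a distribution $\tilde P$ by keeping the particles outside $B$ and redrawing those inside independently and uniformly in $B$. Let $\tilde\Psi$ be the corresponding average of $\Psi$ over the inside coordinates.

The Neumann gap of $B$, and hence of every Cartesian power of $B$, is at least $c/\ell^2$. As in the usual proof of local condensation [11], the Poincaré inequality gives

$$
\|\Psi-\tilde\Psi\|_2^2\le C\ell^2\sum_j\int_{x_j\in B}|\nabla_j\Psi|^2=2C\ell^4T.
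$$

The last step uses rotation invariance. Averaging is an $L^1$ contraction, so

$$
\eta\equiv\|P-\tilde P\|_1\le2\|\Psi^2-\tilde\Psi^2\|_1\le C\ell^2\sqrt T. \tag{17}
$$

Let $\Theta_{\rm out}$ be the phase contributed by the particles outside $B$, and let $\psi$ be the mean of $e^{i\theta}$ over $B$. Then

$$
J=\langle\psi^{N_B}e^{i\Theta_{\rm out}}\rangle+O(\eta). \tag{18}
$$

Reflection in the great circle containing $\gamma$ reverses $\theta$, so $\psi$ is real. In polar coordinates $(r,\varphi)$ about $w'$, Eq. (4) gives, for $r\ge2d$,

$$
\theta=\pm\,d\sin\varphi\,(r^{-2}-N^{-1})^{1/2}+O(d^2/r^2).
$$

The region $r<2d$ has area $O(t)$. Integrating $1-\cos\theta$ over $B$ gives, for $d\le\ell/4$,

$$
\ell^2(1-\psi)=\tfrac12t\,[\ln(\ell/d)+O(1)]. \tag{19}
$$

## V. Solutions of the integral equation

### A. Arbitrary coupling

**Result 2.** *Given $\Lambda_0$ and $E>0$, there are numbers $n_*$ and $N_*$, depending only on $\Lambda_0$ and $E$, with the following property. Every ground state with $N\ge N_*$ and $\Lambda(1)\le\Lambda_0$ has two levels $n_1<n_2\le n_*$ such that $\varepsilon_{n_2}-\varepsilon_{n_1}\ge E$.*

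The idea is that the kinetic energy near the core pushes some levels up, while the distant fluid has a bounded effect. Constants $C'$ below may depend on $\Lambda_0$ and $\delta$.

*A lower bound on $b_n$.* Take $\delta\le1$ and write

$$
h=h^c+h^>+[1-\cos(\alpha_w-\alpha_{w'})]\,h,\qquad h^c=h\cos\alpha_w\cos\alpha_{w'} .
$$

The kernel $K^c=\langle\hat h^ce^{i\Theta}\rangle$ is a Gram kernel, so $K^c_n\ge0$. Thus $b_n\ge b_n^*$, where $b^*=b-K^c$.

The last term in $h$ has $L^1$ norm at most $Ct/\delta^2$. Indeed, for $d\le\delta/8$ it is supported where both distances are comparable to $\delta$, and $|\alpha_w-\alpha_{w'}|\le Cd/\delta$. For $d>\delta/8$ the bound follows as in Eq. (14). Therefore

$$
b^*=(\bar h^>-E_v)J+\big\langle(\hat h^>-\bar h^>)(e^{i\Theta}-1)\big\rangle+O(t/\delta^2).
$$

At $t=0$, Eq. (3) gives $\bar h^>=E_v+\ln(1/\delta)+O(1)$. At separation $d$ it is smaller by

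$$
\frac1{4\pi}\|\mathbf a_w\sin\alpha_w-\mathbf a_{w'}\sin\alpha_{w'}\|_2^2\le Ct/\delta^2 .
$$

The middle term of $b^*$ is at most $C't^{1/4}$, by the Cauchy–Schwarz inequality and Eqs. (13) and (15). Using Eq. (13) also for $J$, we obtain

$$
|b^*(t)-\ln(1/\delta)|\le C+C'(t^{1/4}+t). \tag{20}
$$

*Summation over levels.* For $0<z<1$, the Laguerre generating function gives

$$
W_z(t)=\sum_nz^ne^{-t/2}L_n(t)=\frac1{1-z}\exp\Big[-\frac{(1+z)t}{2(1-z)}\Big].
$$

As $z\to1$, this positive function concentrates at $t=0$ and its integral tends to one.

Use the norm $\int(1+t+|\ln t|)\,|\cdot|\,dt$, extending kernels by zero for $t>N$. By Appendix A, $Z_n\to e^{-t/2}L_n$ in this norm for each $n$, and the norms of the limits are $O((n+1)^2)$. Fix $z$, and choose first $n'$ and then $N$ large. Then

$$
\sum_{n\le n'}z^nQ_n\quad\text{is arbitrarily close to}\quad\int Q\,W_z\,dt, \tag{21}
$$

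uniformly over kernels with $|Q|\le C'(1+t+|\ln t|)$. The kernels $J$ and $b^*$ obey this bound. So does $b$, by Eqs. (14)–(16) with $\delta=\ell=1$.

*A low level.* By Eqs. (13) and (21), there are $z$ and $n'$ such that $\sum_{n\le n'}z^nJ_n\ge1/2$. The bound on $b$ gives $\sum_{n\le n'}|b_n|\le C_1$. Both $n'$ and $C_1$ depend only on $\Lambda_0$. Hence some level $n_1\le n'$ has $\varepsilon_{n_1}-E_v\le2C_1$.

*A high level.* Choose $\delta$ small, and then $z$ close to one. Equations (20) and (21) give an $n_*>n'$ with

$$
\sum_{n\le n_*}z^nb_n\ge\sum_{n\le n_*}z^nb^*_n\ge E+3C_1 .
$$

The terms with $n'<n\le n_*$ contribute at least $E+2C_1$. Since $\sum_nJ_n=1$, one of these levels has $\varepsilon_{n_2}-E_v\ge E+2C_1$. This proves Result 2.

### B. Weak coupling

**Result 3.** *Consider any sequence of ground states and lengths $\xi\le R$, with $\xi\to\infty$ and $L=\ln\xi$, such that*

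$$
(1+\xi^4T)\,\big(1+\Lambda(\xi)\big)=o(L). \tag{22}
$$

*If $n/L\to\nu\in[0,\infty)$, then*

$$
L\,(\varepsilon_{n+1}-\varepsilon_n)\to\frac{e^{2\nu}-1}{2\nu}, \tag{23}
$$

*where the right side equals one at $\nu=0$.*

There is no upper restriction on $R$. The proof applies Sec. IV D on two scales.

First we control the particle count. For $\xi^{3/4}\le\ell\le\xi$, bound the indicator of $B$ above and below by smooth functions with edge width $\xi^{2/3}$. Their means are $\ell^2+O(\ell\xi^{2/3})$. By Eq. (11), their variances are at most $C\Lambda(\xi)\ell^2\xi^{4/3}$. Hence

$$
\langle(N_B/\ell^2-1)^2\rangle\le C\big(1+\Lambda(\xi)\big)\xi^{-1/6}. \tag{24}
$$

*The limit of the overlap.* Choose $\ell$ by

$$
\frac{\ell^4}{\xi^4}=\Big[\frac{1+\Lambda(\xi)}{L(1+\xi^4T)}\Big]^{1/2}.
$$

Condition (22) implies $\eta\to0$, $\Lambda(\ell)/L\to0$ and $\xi L^{-1/4}\le\ell\le\xi$.

Put $t=s/L$ with $s>0$ fixed. Equations (19) and (24) show that $\psi^{N_B}\to e^{-s/2}$ in probability. Outside $B$ we have $\theta=\theta_\ell$, so

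$$
\Theta_{\rm out}=\hat\theta_\ell-\sum_{x_j\in B}\theta_\ell(x_j).
$$

The first term tends to zero in mean square, by Eq. (12). Since $\theta_\ell$ is odd under the reflection, the second has mean square at most $Ct$ under $\tilde P$. As $\eta\to0$, it follows that $\Theta_{\rm out}\to0$ in probability. Equation (18) then gives

$$
J(s/L)\to e^{-s/2}. \tag{25}
$$

*Uniform estimates.* Now take $\ell=\delta=\xi^{3/4}$ and $t\le L^2$. Call a term negligible if it is bounded by $\xi^{-c}(1+t^{-1/3})$ for some fixed $c>0$. Here $\eta\le C\sqrt L\,\xi^{-1/2}$.

By Eq. (19), $\ell^2(1-\psi)\ge tL/4$, while $1-\psi$ is negligible and $\psi\in[0,1]$. Equations (18) and (24) therefore give

$$
|J(t)|\le e^{-tL/8}+O(\xi^{-c}). \tag{26}
$$

The last term in Eq. (16) is negligible, because Eq. (15) gives ${\rm Var}\,\hat h^>\le C\Lambda(\xi)\xi^{-1/2}$.

The middle term involves the unbounded variable $X=\sum_j|h^<(x_j)|$. The function $h^<$ is supported in $B$, and $P$ and $\tilde P$ have the same one-particle density there. They therefore give $X$ the same mean, and Hölder's inequality yields

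$$
\int X|P-\tilde P|=2\int X(\tilde P-P)_+\le2\eta^{1/3}\|X\|_{L^{3/2}(\tilde P)} .
$$

Independent nonnegative variables obey

$$
\mathbb E\Big(\sum X_i\Big)^{3/2}\le\sum\mathbb EX_i^{3/2}+\Big(\sum\mathbb EX_i\Big)^{3/2}.
$$

To see this, use $(\sum X)^{1/2}\le X_i^{1/2}+(\sum_{j\ne i}X_j)^{1/2}$ and Jensen's inequality. With Eqs. (14) and (24), it gives $\|X\|_{L^{3/2}(\tilde P)}\le C(L+t^{-1/3})$. Replacing $P$ by $\tilde P$ thus costs a negligible error.

Under $\tilde P$, the mean of $\hat h^<e^{i\Theta}$ is exactly

$$
\Big\langle\frac{N_B}{\ell^2}\psi^{N_B-1}e^{i\Theta_{\rm out}}\Big\rangle\,\frac1\pi\int h^<e^{i\theta}dA .
$$

The first factor differs from $J$ by $O(\xi^{-c})$, by Eqs. (18), (19) and (24). The second is $O(L+|\ln t|)$. Hence

$$
b=\big[-\tfrac12\ln t+\beta(t)\big]J+\text{negligible},\qquad\beta(t)=\frac1\pi\int h^<(e^{i\theta}-1)\,dA. \tag{27}
$$

The integrand of $\beta$ is $O(d/r^3)$ at distances $r\ge2d$ from $w'$, and Eq. (14) controls the rest. So $\beta$ is bounded. After rescaling lengths by $d$, the same bounds give uniform integrability. Therefore $\beta(s/L)$ tends to the corresponding planar integral $\beta_0$, which does not depend on $s$.

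*The spacing.* Set $\tilde b=b-(\beta_0+\frac12\ln L)J$. This shifts all levels equally. By Eqs. (25) and (27),

$$
\tilde b(s/L)\to-\tfrac12e^{-s/2}\ln s .
$$

Appendix A shows that

$$
Z_n(s/L)\to\zeta_\nu(s)=\sum_p\frac{(-\nu s)^p}{(p!)^2},\qquad L(Z_{n+1}-Z_n)(s/L)\to\partial_\nu\zeta_\nu(s),
$$

with bounds $1$ and $3se^{C\sqrt s}$, respectively.

By Eqs. (26) and (27), $J$ and $\tilde b$ each consist, for $t\le L^2$, of a part bounded by $C(1+|\ln s|)e^{-s/8}$ and a negligible part. Dominated convergence applies to the first. The second contributes at most a power of $L$ times $\xi^{-c}$, since $|Z_n|\le1$. For $t>L^2$, Eqs. (14)–(16) give $|\tilde b|\le C(L+\ln t)$, while $|Z_n|,|Z_{n+1}|\le e^{-t/4}$. That range contributes $O(e^{-cL^2})$.

The integrals $L\int JZ_n\,dt$ and $L\int\tilde bZ_n\,dt$ therefore converge, and $L$ times their first differences in $n$ converge to the $\nu$ derivatives of the limits. By Eq. (8),

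$$
L(\varepsilon_{n+1}-\varepsilon_n)\to-\frac12\,\frac{d}{d\nu}\,\frac{\int_0^\infty e^{-s/2}\zeta_\nu\ln s\,ds}{\int_0^\infty e^{-s/2}\zeta_\nu\,ds}.
$$

Termwise integration and Kummer's transformation give

$$
\int_0^\infty s^ae^{-s/2}\zeta_\nu\,ds=2^{a+1}\Gamma(a+1)\,e^{-2\nu}\,{}_1F_1(-a;1;2\nu).
$$

This is positive at $a=0$, so the levels are present. Its logarithmic derivative at $a=0$ is a constant minus $\sum_{p\ge1}(2\nu)^p/(p\,p!)$. Differentiating in $\nu$ gives Eq. (23).

## VI. Landau levels and effective mass

With the definition $M_{\rm eff}=2\hbar^2/(\sigma^2\Delta\varepsilon)$ of Ref. [1], Result 3 reads

$$
M_{\rm eff}\simeq2m\ln\frac\xi\sigma\;\frac{2\nu}{e^{2\nu}-1}. \tag{28}
$$

For each fixed level, including the first gap, the last factor tends to one. It remains to identify fluids that satisfy the hypotheses.

**The Hartree state.** A constant $\Psi$ has $T=0$ and $S_l=1$, so $\Lambda(R)$ is bounded and Eq. (22) holds with $\xi=R$. Thus $M_{\rm eff}\simeq2m\ln(R/\sigma)$. This proves the scaling found numerically in Ref. [1] and fixes its coefficient. The factor $(e^{2\nu}-1)/2\nu$ gives the growth of the spacing with energy reported there.

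**A compressible superfluid at any coupling.** The static susceptibility is

$$
\chi_l=2\pi\sum_{a\ne0}\frac{|\langle a|\hat Y_{l\mu}|0\rangle|^2}{E_a-E_{\rm gs}} .
$$

Suppose that $\chi_l\le c_*^{-2}$ for all $l$ and $R$. In a fluid with ordinary sound, $\chi_l$ tends at long wavelengths to the inverse square of the sound speed.

The $f$-sum rule and the Cauchy–Schwarz inequality give Price's bound [12], $S_l\le k_l\sqrt{\chi_l}/2\le k_l/2c_*$. By Eq. (10),

$$
\Lambda(\ell)\le\frac{3\pi}{16\,c_*\ell}. \tag{29}
$$

Result 2 applies. Among the first $n_*$ levels there is always a spacing of at least $1/n_*$, with $n_*$ independent of $R$. The general $1/\ln R$ scaling proposed in Ref. [1] is therefore false for these fluids. That scaling comes from the Poisson density fluctuations of the Hartree state at arbitrarily long wavelengths.

**A weak short-ranged repulsion.** Take the pair potential with spherical-harmonic eigenvalues

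$$
V_l=\frac{\pi}{\xi^2(1+\xi^2k_l^2)^2}. \tag{30}
$$

In the plane it is $V(r)=(r/4\xi^5)K_1(r/\xi)$, which is positive, bounded and exponentially decaying. The mean-field sound speed is $1/\xi$, so $\xi$ is the healing length.

After dropping a constant, $U=\frac12\sum_{l\ge1,\mu}V_l\hat Y_{l\mu}^2\ge0$. The constant trial function and Eq. (10) give $E_{\rm gs}\le CN/\xi^4$, so $\xi^4T\le C$.

Appendix B proves $\Lambda(\xi)\le C$ for $\xi\le R\le\xi^{5/3}$. In this range Eq. (28) holds with no further assumption. At the upper end, the Hartree mass is already too large by a factor $5/3$. For larger $R$, Eq. (28) follows from Eq. (29) provided the susceptibility stays within a fixed factor of its mean-field maximum $\xi^2$.

**Charged bosons.** No assumption is needed for the potential

$$
V_l=\frac{2\pi}{\xi^4k_l^2(1+\xi^2k_l^2)^2},\qquad l\ge1. \tag{31}
$$

This is the two-dimensional Coulomb interaction [13], rounded at distance $\xi$. Appendix C proves $\xi^4T+\Lambda(\xi)\le C\ln L$ for all $R\ge\xi$. Equation (28) therefore holds uniformly in $R$. In particular, for fixed large $\xi$ the first gap stays bounded away from zero in the thermodynamic limit.

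The same appendix shows that $\Lambda(1)$ is bounded for the pure interaction $-g\ln r$ at every $g>0$. Result 2 thus applies to that gas at all couplings.

Three limitations remain. For short-ranged forces in infinite volume, the susceptibility bound is a hypothesis. At strong coupling, Result 2 bounds the spread of finitely many levels and not the first gap separately. Finally, the levels are variational. Nothing here shows that they are sharp resonances, or affects the divergence of the zero-frequency mass [5–7].

To conclude, the projected vortex states form exact Landau levels in any rotation-invariant Bose fluid. The long-wavelength density fluctuations control whether these levels stay apart in a large system. In the weakly coupled fluids above, the logarithm in the effective mass is cut off at the healing length.

## Appendix A: The functions $Z_n$

Put $\lambda_n=n(N+n+1)/N$. The hypergeometric series for the Jacobi polynomial gives

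$$
Z_n(t)=(1-t/N)^{N/2}\sum_{p=0}^n\frac{(-t)^p}{(p!)^2}\prod_{i<p}(\lambda_n-\lambda_i).
$$

As a matrix element of a unitary operator, $|Z_n|\le1$. For $n<N$ we have $\lambda_n\le2n$, so the series gives

$$
|Z_n|\le\exp\big(-t/2+2\sqrt{2nt}\big).
$$

This is at most $e^{-t/4}$ when $t\ge128n$. For fixed $n$, the series converges termwise to $e^{-t/2}L_n(t)$. Dominated convergence gives the norm statements in Sec. V A.

For $p\le n+1$, apply the mean value theorem to $\prod_{i<p}(\lambda-\lambda_i)$ on $[\lambda_n,\lambda_{n+1}]$. Every factor lies in $[0,\lambda_{n+1}]$, and $\lambda_{n+1}-\lambda_n=1+2(n+1)/N\le3$. Hence

$$
|Z_{n+1}-Z_n|\le3t\exp\big(2\sqrt{\lambda_{n+1}t}\big).
$$

In Sec. V B we have $N\ge4e^{2L}$, so $\lambda_n/L\to\nu$ and $\lambda_{n+1}-\lambda_n\to1$. The two limits stated there follow term by term, with the series just used as majorants.

## Appendix B: Structure factor for the short-ranged repulsion

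The argument is a variant of the third-moment sum rule [14]. Measure lengths in units of $\xi$ and energies in units of $\xi^{-2}$. The radius becomes $R'=R/\xi$ and the density $\rho=\xi^2/\pi$. We assume $1\le R'^3\le\pi\rho$. The interaction is

$$
U=\frac1{2\rho}(\delta n,\mathcal G\,\delta n),\qquad\mathcal G=(1-\Delta)^{-2},\qquad\delta n=\sum_j\delta_{x_j}-\rho .
$$

Thus $H\ge0$ and $E_{\rm gs}\le CR'^2$.

Let $f$ be a normalized real harmonic with wave number $k\le1$, so that $S_l=\langle\hat f^2\rangle/\rho$. The addition theorem gives $|\nabla^pf|\le C_pk^p\kappa$, where $\kappa^2=k/R'$.

Transform $H$ unitarily by the flow of $\mathbf v=\nabla f/k^2$ for a time $\tau$. Let $g_\tau$ be the pulled-back metric and $\mathcal J_\tau=1-\tau f+O(\tau^2)$ the Jacobian. The transformed Hamiltonian $H_\tau$ has kinetic form

$$
\tfrac12\int\sum_j\big|\nabla_j\Phi-\tfrac12\Phi\nabla\ln\mathcal J_\tau(x_j)\big|^2_{g_\tau}.
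$$

In its potential, $\delta n$ is replaced by $\sum_j\delta_{x_j}-\rho\mathcal J_\tau$. The operator $\mathcal G$ is replaced by the inverse $\mathcal G_\tau$ of the form $\int[(1-\Delta_{g_\tau})u]^2\mathcal J_\tau\,dA$.

Dots denote $\tau$ derivatives at zero. The Lie derivative $\dot g$ and its gradient are $O(\kappa)$, while $\ddot g$ and its gradient are $O(\kappa^2)$. By Bochner's formula, the form defining $\mathcal G$ controls the $H^2$ norm. Differentiating its inverse therefore gives $\pm\dot{\mathcal G}\le C\kappa\,\mathcal G$ and $\pm\ddot{\mathcal G}\le C\kappa^2\mathcal G$.

Expansion to first order yields

$$
\dot H=\big[(1+k^2)^{-2}+k^2/4\big]\hat f+\mathcal D,\qquad\pm\mathcal D\le C\kappa H, \tag{B1}
$$

where $\mathcal D$ collects the terms containing $\dot g$ and $\dot{\mathcal G}$.

At second order, the terms linear in $\delta n$ or in $\nabla_j\Psi$ have zero expectation, because the one-particle density is uniform. The remaining terms give

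$$
\langle\ddot H\rangle\le\rho(1+k^2/4)+C\kappa^2E_{\rm gs}\le C\rho .
$$

Evaluate $H_\tau-E_{\rm gs}\ge0$ on $(1+\tau\lambda\hat f)\Psi$. The term of order $\tau$ must vanish, and the term of order $\tau^2$ must be nonnegative for every real $\lambda$. Since $(\hat f\Psi,(H-E_{\rm gs})\hat f\Psi)=\rho k^2/2$, this gives

$$
(\hat f\Psi,\dot H\Psi)^2\le\tfrac14\rho k^2\langle\ddot H\rangle\le C\rho^2k^2 .
$$

The form bound in Eq. (B1) gives

$$
|(\hat f\Psi,\mathcal D\Psi)|\le C\kappa E_{\rm gs}^{1/2}\big(E_{\rm gs}\langle\hat f^2\rangle+\rho k^2/2\big)^{1/2}.
$$

Our assumption on $R'$ implies $\kappa^2E_{\rm gs}^2\le Ck\rho$ and $\kappa^2E_{\rm gs}\le C\rho$. Combining these estimates with Eq. (B1),

$$
\langle\hat f^2\rangle\le C\rho k+C\big(\rho k\langle\hat f^2\rangle\big)^{1/2}.
$$

Hence $S_l\le Ck$.

In the original units this reads $S_l\le C\xi k_l$ for $\xi k_l\le1$. By Eq. (10), these modes contribute at most $C$ to $\Lambda(\xi)$. The modes with $\xi k_l>1$ contribute at most $4\xi^4\langle U\rangle/N\le C$.

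## Appendix C: Energy bounds for charged bosons

Let $\omega$ be the kernel with eigenvalues $2\pi/[k_l^2(1+\xi^2k_l^2)^2]$ for $l\ge1$ and zero for $l=0$. Put $\mathcal W=\sum_{i,j}\omega(x_i,x_j)$. Then $\langle\mathcal W\rangle=N\Lambda(\xi)$, and the interaction (31) is $\mathcal W/2\xi^4$ up to a constant. Thus

$$
E_{\rm gs}=N\big[T+\Lambda(\xi)/2\xi^4\big].
$$

We use a zonal partition of the sphere, as in Ref. [15]. Given an integer $q\le N$, cut along parallels spaced by about $\sqrt q$, with each collar's area an integer multiple of $\pi$. Then cut the collars along meridians. This produces cells of diameter at most $C\sqrt q$ and area $\pi q_a$, with integers $q\le q_a\le Cq$. For $q=1$ one can take all $q_a=1$, with each cell containing a disk of fixed radius.

*Weak coupling.* Take the Jastrow trial state $\Phi^2\propto e^{-\mathcal W/\xi^2}$. An integration by parts gives its kinetic energy as

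$$
\frac1{4\xi^2}\Big\langle\sum_{i\ne j}\Delta\omega(x_i,x_j)\Big\rangle_\Phi\le-\frac{N}{4\xi^2}\Delta\omega(x,x)\le\frac{CN}{\xi^4}.
$$

Here we used that $-\Delta\omega$ is positive definite, together with Eq. (10).

Let $\mathcal Z$ be the average of $e^{-\mathcal W/\xi^2}$ over independent uniform particles. Jensen's inequality gives $\langle\mathcal W\rangle_\Phi\le-\xi^2\ln\mathcal Z$.

To bound $\mathcal Z$ from below, take $q=\lceil\xi^2L\rceil$, or a single cell if $N<q$. Keep only configurations with exactly $q_a$ particles in each cell. With a single cell this is no restriction. Otherwise, Stirling's formula bounds their probability below by

$$
\prod_a(e\sqrt{q_a})^{-1}\ge e^{-CN/\xi^2}.
$$

Under this condition the mean density is still uniform. The mean of $\mathcal W$ is therefore at most $N\max_{r\le C\sqrt q}[\omega(0)-\omega(r)]$. The Legendre bound $1-P_l\le\min(2,k_l^2r^2/4)$ and Eq. (10) give

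$$
\omega(0)-\omega(r)\le C\ln(2+r/\xi).
$$

A second use of Jensen's inequality yields $-\xi^2\ln\mathcal Z\le CN\ln L$. Hence $E_{\rm gs}\le CN\xi^{-4}\ln L$, as required.

*Any coupling.* Set $\xi=1$ in $\omega$. The eigenvalues of $-\ln r$ are $2\pi/k_l^2$, and

$$
\frac1{k^2}=\frac1{k^2(1+k^2)^2}+\frac1{1+k^2}+\frac1{(1+k^2)^2}.
$$

Up to a constant, the interaction $-g\sum_{i<j}\ln|x_i-x_j|$ is therefore $g\mathcal W/2$ plus a positive, exponentially decaying pair potential.

Use the partition with $q=1$, and put one particle in a smooth bump well inside each cell. After symmetrization, the kinetic and short-ranged energies total at most $C(1+g)N$.

For any such configuration and any smooth $f$,

$$
|\hat f-\bar f|\le C\sum_a\sup\nolimits_a|\nabla f|\le C\sqrt N\,\|(1-\Delta)(-\Delta)^{1/2}f\|_2 .
$$

The supremum is over a disk of fixed radius containing cell $a$. The second step uses the Cauchy–Schwarz inequality, the embedding $H^2\subset L^\infty$ on these disks, their bounded overlap, and elliptic regularity.

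By duality, $\mathcal W\le CN$ throughout the support of the trial state. The variational principle then gives $\Lambda(1)\le C(1+1/g)$ in the ground state, for every $R$.
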